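# The twisted triple cup product of a link: a short proof of Nosaka's formula for all links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nosaka defined a trilinear form on the shadow colorings of a link diagram. He proved that it equals the twisted triple cup product of the link exterior when the link is hyperbolic, or is a prime knot that is neither a cable knot nor a torus knot. We give an elementary proof that works for every link. The cup product can be evaluated on a triangulation of the whole 3-sphere. On a triangulation obtained by suspending the diagram, only four tetrahedra per crossing contribute, and their sum is Nosaka's weight.

## 1. The result

### Notation

Regard $S^3$ as the suspension of $S^2$, with south pole $s$ and north pole $n$, and call the suspension lines *vertical*. Let $L$ be an oriented link with diagram $D$ in $S^2$, viewed from $n$. Orient $S^3$ by a counterclockwise frame of $S^2$ followed by the upward direction. We work in the PL category.

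Let $E$ be the exterior of $L$, and put $X=S^3\setminus L$ and $\pi=\pi_1(X,n)$. The Wirtinger generator $m_\alpha\in\pi$ passes under the arc $\alpha$ from its right to its left. Fix a homomorphism $f:\pi\to G$ and put $g_\alpha=f(m_\alpha)$. Right $G$-modules are regarded as $\pi$-modules through $f$.

At a crossing we name the arcs and regions as follows. Here $\beta$ is the over-arc, and the under-strand may have either orientation.

```
       Q'    γ    P'
             |
     ----------------->  β
             |
       Q     α    P
```

Let $M$ be a right $G$-module. Given a function $c$ from the arcs and regions of $D$ to $M$, write
$$a*\alpha=(a-c(\alpha))\,g_\alpha+c(\alpha)\qquad(a\in M).$$
The function $c$ is a *shadow coloring* if
$$c(\gamma)=c(\alpha)*\beta,\qquad c(R')=c(R)*\alpha. \tag{1}$$
The first rule is imposed at each crossing. The second is imposed whenever regions $R$ and $R'$ meet along an arc $\alpha$, with $R$ on its right.

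The functions on arcs that satisfy the first rule form a group $\operatorname{Col}(M)$, which contains the constant functions $M_{\rm diag}$. A coloring determines a class $u(c)\in H^1(E,\partial E;M)$, and $u$ induces Nosaka's isomorphism [N1]
$$\operatorname{Col}(M)/M_{\rm diag}\cong H^1(E,\partial E;M).$$
We define $u$ and reprove this in §2.

Let $M_1,M_2,M_3$ be right $G$-modules and $A$ an abelian group. Let $\psi:M_1\times M_2\times M_3\to A$ be trilinear, with $\psi(a_1g,a_2g,a_3g)=\psi(a_1,a_2,a_3)$ for all $g\in G$. For shadow colorings $c_i$ with values in $M_i$, put
$$\mathcal T_\psi(c_1,c_2,c_3)=\sum_{\text{crossings}}\psi\bigl(c_1(P)-c_1(Q),\ c_2(\alpha)-c_2(\beta),\ c_3(\beta)(1-g_\beta^{-1})\bigr). \tag{2}$$
This is the form of [N3, Definition 2.2]. Indeed, at a crossing of sign $\epsilon$, rule (1) gives
$$c_1(P)-c_1(Q)=(c_1(P)-c_1(\alpha))(1-g_\alpha^{\epsilon}).$$
Nosaka also requires the unbounded region to have color $0$. We do not need this.

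**Theorem.** *For every oriented link $L\subset S^3$, every diagram of $L$, and all shadow colorings $c_1,c_2,c_3$,*
$$\mathcal T_\psi(c_1,c_2,c_3)=\psi\bigl\langle u(c_1)\smile u(c_2)\smile u(c_3),\ [E,\partial E]\bigr\rangle .$$

We use the Alexander–Whitney cup product without signs. Other sign conventions change at most the overall sign. That amounts to the choice of fundamental class, which [N3] leaves open.

### Previous results and what is new

Nosaka [N3, Theorem 2.5] proved this equality for hyperbolic links and for prime knots that are neither cable knots nor torus knots. For the $(p,q)$-torus knot he proved it modulo $pq$ [N3, Theorem 2.6]. These are the strongest earlier statements I know, and his is the only earlier proof I know.

That proof reduces the theorem to [N2, Proposition 6.7]. The paper [N2] compares quandle homology, Hochschild's relative homology and relative group homology through a zigzag of chain maps. To invert one of these maps it uses malnormality of the peripheral subgroups (see [HW]), which is the source of the hypothesis on $L$. Asphericity of the exterior is then needed to return from groups to spaces.

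There is other work nearby. Twisted cup products can be computed from identities among relations [Tr, MP], and Inoue [In] has related quandle cycles to triangulations of Seifert surfaces. To my knowledge, neither method has been used to derive (2).

Two things are new here.

* **The proof is direct and self-contained.** It uses the Wirtinger presentation, the Alexander–Whitney formula and subdivision. It needs no quandle homology, group homology, malnormality, asphericity or hyperbolic geometry, and it assumes no result of [N1–N4].
* **The hypothesis on the link is removed.** The equality is exact for torus, cable and composite knots, and for all links, including split ones.

The four terms that appear at a crossing are familiar. They correspond to the four-term octahedral decomposition of D. Thurston and Weeks (see [We, KKY]) and to the Inoue–Kabaya chain map [IK], which underlies Nosaka's construction of the weight [N4]. We do not need that ideal triangulation. Lemma 2 lets us use an ordinary triangulation of $S^3$, even though the local systems need not extend over $L$.

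## 2. Colors are values of a primitive

This section describes the identification $u$ in the statement of the theorem.

Let $U$ be a thin open tubular neighborhood of $L$. Take $E=S^3\setminus\operatorname{int}V$, where $V\subset U$ is a smaller closed tubular neighborhood. Realize the universal cover $\widetilde X$ as the space of homotopy classes of paths ending at $n$, so that $\pi$ acts on the right by concatenation. Cochains with local coefficients are equivariant singular cochains on $\widetilde X$. Call the components of the preimage of $U\setminus L$ *tubes*.

A *potential* is a function $F:\widetilde X\to M$, with no continuity assumed, that is constant on each tube and satisfies
$$F(yw)=F(y)w+d(w)\qquad(y\in\widetilde X,\ w\in\pi) \tag{3}$$
for some function $d:\pi\to M$. Its coboundary $\delta F$ is an equivariant 1-cocycle that vanishes on the tubes. It therefore defines a class
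$$[\delta F]\in H^1(X,U\setminus L;M)=H^1(E,\partial E;M).$$
Every class arises in this way. Indeed, a representing cocycle has a primitive on the simply connected space $\widetilde X$, and any such primitive is a potential.

Call a point $y\ne s$ *visible* if the vertical path from $y$ to $n$ misses $L$. This path is a lift $\bar y\in\widetilde X$, and it depends continuously on $y$.

* For an arc $\alpha$, the visible points in the part of $U$ around $\alpha$ form a connected set. Their lifts lie in one tube $T_\alpha$.
* For a region $R$, the vertical paths from $s$ to $n$ through $R$ are all homotopic. They define one lift $s_R$ of $s$.

Suppose a path from $y$ to $y'$ is visible except that it passes once under an arc $\beta$, from right to left. By the definition of $m_\beta$, it lifts to a path from $\bar y\,m_\beta$ to $\bar y'$. Apply this to a small meridian, to a path along an under-strand, and to a path near $s$. In the notation of (1), we get
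$$T_\alpha=T_\alpha m_\alpha,\qquad T_\gamma=T_\alpha m_\beta,\qquad s_{R'}=s_Rm_\alpha. \tag{4}$$

**Lemma 1.** *For every potential $F$, the formulas*
$$c(\alpha)=F(T_\alpha),\qquad c(R)=F(s_R) \tag{5}$$
*define a shadow coloring. Every shadow coloring arises from a potential that satisfies*
$$F(\bar y)=0\quad\text{for all visible }y\notin U. \tag{6}$$
*The class $u(c):=[\delta F]$ depends only on the arc colors, and $u$ induces an isomorphism $\operatorname{Col}(M)/M_{\rm diag}\cong H^1(E,\partial E;M)$.*

*Proof.* The first identity in (4) gives $d(m_\alpha)=c(\alpha)(1-g_\alpha)$. Thus $F(ym_\alpha)=F(y)*\alpha$, and the other two identities give (1).

Conversely, let $c$ be a shadow coloring. At a crossing, the conjugate of the affine map $*\alpha$ by $*\beta$ has linear part $g_\beta^{-1}g_\alpha g_\beta=g_\gamma$ and fixes $c(\alpha)*\beta=c(\gamma)$. It therefore equals $*\gamma$. So the Wirtinger relations hold, and $m_\alpha\mapsto *\alpha$ defines an affine action of $\pi$ on $M$. We construct $F$ to be equivariant for this action, which gives (3).

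Choose one arc $\alpha$ on each component of $L$. The stabilizer of $T_\alpha$ is generated by $m_\alpha$ and a longitude, the product of the $m_\beta^{\pm1}$ read off at successive undercrossings. Both fix $c(\alpha)$; for the longitude, follow (1) around the component. Hence $F(T_\alpha)=c(\alpha)$ extends equivariantly to all tubes.

Over each point outside $U$, the group $\pi$ acts freely and transitively on the fiber, so we may prescribe $F$ at one lift. We impose (6), set $F(s_R)=c(R)$ for one region $R$, and make the remaining choices arbitrarily. By (1) and (4), the equalities (5) then hold for all arcs and regions.

Finally, $[\delta F]=0$ if and only if $F-a$, for some constant $a$, vanishes on the tubes and is equivariant for the linear action. Since $d(m_\alpha)=c(\alpha)(1-g_\alpha)$, this holds if and only if every arc has color $a$. Thus the two surjective homomorphisms from the group of potentials to $H^1(E,\partial E;M)$ and to $\operatorname{Col}(M)/M_{\rm diag}$ have the same kernel. ∎

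In group cochains, $u(c)$ is given by the crossed homomorphism $d:m_\alpha\mapsto c(\alpha)(1-g_\alpha)$, trivialized on the peripheral subgroup $\operatorname{Stab}(T_\alpha)$ by $c(\alpha)$. So $u$ is the identification used in [N3, Theorem 5.3].

## 3. Evaluating the cup product on the whole sphere

Let $K$ be any triangulation of $S^3$ with $L$ as a subcomplex. Let $F_i$ be potentials with values in $M_i$, for $i=1,2,3$.

Let $\sigma\not\subset L$ be a simplex of $K$. The set $\sigma\setminus L$ is a simplex with some closed faces removed, so it is convex and lifts to $\widetilde X$. Choose one lift and compose it with each $F_i$, obtaining functions $F_i^\sigma$ on $\sigma\setminus L$.

A small ball about a point of $\sigma\cap L$ meets $\sigma\setminus L$ in a nonempty convex subset of $U$, and $F_i^\sigma$ is constant on that subset. Hence $F_i^\sigma$ extends uniquely to a function on $\sigma$ that is locally constant on $\sigma\cap U$. For points $v_0,\dots,v_3\in\sigma$, put
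$$\theta(v_0,v_1,v_2,v_3)=\psi\bigl(F_1^\sigma(v_1)-F_1^\sigma(v_0),\ F_2^\sigma(v_2)-F_2^\sigma(v_1),\ F_3^\sigma(v_3)-F_3^\sigma(v_2)\bigr). \tag{7}$$

By (3), changing the lift multiplies all three differences by the same element of $\pi$. So $\theta$ does not depend on the lift. Nor does it depend on $\sigma$. To see this, consider the smallest simplex containing the four points. If it lies in $L$, then $\theta=0$. Otherwise we can restrict the lift to it and compute there.

**Lemma 2.** *Order the vertices of $K$ in any way. Then*
$$\psi\bigl\langle[\delta F_1]\smile[\delta F_2]\smile[\delta F_3],\ [E,\partial E]\bigr\rangle=\sum_{v_0<v_1<v_2<v_3}\pm\,\theta(v_0,v_1,v_2,v_3).$$
*The sum runs over the tetrahedra of $K$, and each sign is the orientation of the ordered tetrahedron.*

*Proof.* Let $\Lambda$ be the chain complex of linear singular simplices that lie in a simplex of $K$. It computes $H_*(S^3)$. Indeed, let $\phi$ send each point to a vertex of the smallest simplex containing it. Then $\phi$ retracts $\Lambda$ onto the ordered simplicial chain complex of $K$. This retraction is chain homotopic to the identity, by the prism operator
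$$(v_0,\dots,v_k)\mapsto\sum_j(-1)^j(v_0,\dots,v_j,\phi v_j,\dots,\phi v_k).$$

Now $\theta$ is a 3-cochain on $\Lambda$ with *constant* coefficients $A$. It is a cocycle, because on each tetrahedron of $K$ it is a cup product of three coboundaries. It therefore takes the same value on the fundamental cycle of $K$ as on the fundamental cycle of any ordered subdivision.

Choose a subdivision in which $V$ and $E$ are subcomplexes. The tetrahedra in $V$ contribute zero, since each $F_i^\sigma$ is constant on them. The signed tetrahedra in $E$ form a relative cycle representing $[E,\partial E]$. On them, (7) is the Alexander–Whitney formula for $\psi(\delta F_1\smile\delta F_2\smile\delta F_3)$. ∎

## 4. Proof of the theorem

**The triangulation.** Let $\Gamma\subset S^2$ be the projection of the link. Take a triangulation of $S^2$ with $\Gamma$ as a subcomplex, and let $\Delta$ be its barycentric subdivision. Call the vertices of $\Delta$ off $\Gamma$ *region vertices*. Because $\Delta$ is a barycentric subdivision:

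* every triangle has at least one region vertex and at most one crossing;
* every edge with both ends on $\Gamma$ lies in $\Gamma$.

Suspend $\Delta$. For each crossing $x$, bisect the edge $xn$ at a new vertex $x^+$, splitting each tetrahedron around that edge in two. Call the resulting triangulation $K$. Over a triangle $vv'v''$ with no crossing, its tetrahedra are
$$svv'v'',\qquad nvv'v''.$$
Over a triangle $xvv'$ with a crossing $x$, they are
$$sxvv',\qquad xx^+vv',\qquad x^+nvv'.$$

At each crossing, replace the over-strand $e\,x\,e'$ of $\Gamma$ by the edge path $e\,x^+e'$. The result is a subcomplex of $K$ that is a link with diagram $D$, so we may take it to be $L$. Choose $U$ thin enough to miss all vertices off $L$. By Lemma 1, choose potentials $F_i$ for the colorings $c_i$ that satisfy (6).

We apply Lemma 2 with any order in which
$$s<\{\text{crossings }x\}<\{\text{other vertices of }\Gamma\}<\{\text{vertices }x^+\}<\{\text{region vertices}\}<n.$$

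**Most tetrahedra contribute zero.** By (7), a tetrahedron $v_0<v_1<v_2<v_3$ contributes zero if the functions $F_i^\sigma$ agree at the two ends of some edge $v_{j-1}v_j$. This happens in two situations:

* **(a)** The edge lies in $L$. Then $F_i^\sigma$ is constant along it.
* **(b)** Each end is a region vertex or $n$. Then the whole edge is visible, so we can use the lift $y\mapsto\bar y$ on it and apply (6).

Every tetrahedron has a region vertex. If it has a second one, or contains $n$, then (b) applies to $v_2v_3$. The remaining tetrahedra have one of the forms
$$(x,e,x^+,r),\qquad (s,v,e,r),$$
where $r$ is a region vertex and $xe$ and $ve$ are edges of $\Gamma$.

In the first form, one of the edges $xe$ and $ex^+$ lies in $L$, so (a) applies. In the second form, $ve$ lies in $L$ unless $v$ is a crossing and $e$ is its neighbor on the over-strand. This leaves exactly four tetrahedra $(s,x,e,r)$ at each crossing $x$, one beneath each corner.

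**The four remaining terms.** Let $\sigma=(s,x,e,r)$ lie beneath the corner with region $R$ and under-arc $\eta\in\{\alpha,\gamma\}$. The interior of $\sigma$ is visible, so we may lift it by $y\mapsto\bar y$. This lift tends to $s_R$ at $s$, lies in $T_\eta$ near $x$, lies in $T_\beta$ near $e$, and tends to $\bar r$ at $r$. By (5) and (6), the values of $F_i^\sigma$ at $s,x,e,r$ are
$$c_i(R),\quad c_i(\eta),\quad c_i(\beta),\quad 0.$$
Hence $\theta(s,x,e,r)=-W(R,\eta)$, where
$$W(R,\eta)=\psi\bigl(c_1(R)-c_1(\eta),\ c_2(\eta)-c_2(\beta),\ c_3(\beta)\bigr).$$

The tetrahedron is positively oriented exactly when the triangle $(x,e,r)$ is counterclockwise. In the picture in §1, this happens at the corners $Q$ and $P'$. The crossing therefore contributes
$$\bigl(W(P,\alpha)-W(Q,\alpha)\bigr)-\bigl(W(P',\gamma)-W(Q',\gamma)\bigr). \tag{8}$$

Put $a=c_1(P)-c_1(Q)$, $b=c_2(\alpha)-c_2(\beta)$ and $h=g_\beta$. By (1),
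$$c_1(P')-c_1(Q')=ah,\qquad c_2(\gamma)-c_2(\beta)=bh.$$
So (8) equals
$$\psi\bigl(a,b,c_3(\beta)\bigr)-\psi\bigl(ah,bh,c_3(\beta)\bigr)=\psi\bigl(a,\ b,\ c_3(\beta)(1-h^{-1})\bigr),$$
by the invariance of $\psi$. This is the summand in (2), and Lemma 2 completes the proof. ∎

## 5. Consequences

The theorem gives the following properties for every link.

1. The form $\mathcal T_\psi$ depends only on the arc colors, and only modulo constants.
2. Up to equivalence, it does not depend on the diagram. This recovers the invariance in [N3, Theorem 2.3] without a computation for Reidemeister moves.
3. It changes sign when two colorings, and the corresponding arguments of $\psi$, are exchanged. This follows from graded commutativity of the cup product.

**Example.** The standard positive diagram of the trefoil has arcs $\alpha_j$, with $j\in\mathbb Z/3$. Its crossings have $(\alpha,\beta,\gamma)=(\alpha_j,\alpha_{j+1},\alpha_{j+2})$ and share the same region $P$. Put $g=g_{\alpha_0}$, $h=g_{\alpha_1}$ and $z_i=c_i(\alpha_0)-c_i(\alpha_1)$. Rule (1) gives
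$$z_i(1-g+hg)=z_i(1-h+gh)=0.$$
By property 1, we may assume $c_1(P)=c_1(\alpha_1)$ and $c_3(\alpha_0)=0$. Then only the crossing $j=0$ contributes, and
$$\mathcal T_\psi=\psi\bigl(z_1(1-g),\,z_2,\,z_3(1-h^{-1})\bigr)=-\psi(z_1h,\,z_2g^{-1},\,z_3).$$
By property 3, this equals $\psi(z_1g^{-1},z_2h,z_3)$, in agreement with the value of $\mathcal T_\psi$ computed in [N3, §4.1]. The results of [N3] identify this value with the triple cup product modulo $6$. Our theorem shows that the two are equal.

## References

Numbered statements in [N3] refer to the arXiv version.

[HW] P. de la Harpe and C. Weber, *On malnormal peripheral subgroups of the fundamental group of a 3-manifold*, Confluentes Math. 6 (2014).

[In] A. Inoue, *Quandle homology and relative group homology*, arXiv:2607.00701.

[IK] A. Inoue and Y. Kabaya, *Quandle homology and complex volume*, Geom. Dedicata 171 (2014); arXiv:1012.2923.

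[KKY] H. Kim, S. Kim and S. Yoon, *Octahedral developing of knot complement I: pseudo-hyperbolic structure*, arXiv:1612.02928.

[MP] A. N. Miller and M. Powell, *Symmetric chain complexes, twisted Blanchfield pairings, and knot concordance*, Algebr. Geom. Topol. 18 (2018), 3425–3476.

[N1] T. Nosaka, *Twisted cohomology pairings of knots I; diagrammatic computation*, arXiv:1602.01129.

[N2] T. Nosaka, *On the fundamental 3-classes of knot group representations*, arXiv:1609.05766.

[N3] T. Nosaka, *Twisted cohomology pairings of knots III; triple cup products*, Hiroshima Math. J. 50 (2020), 207–222; arXiv:1808.08532.

[N4] T. Nosaka, *Quandle cocycles from invariant theory*, Adv. Math. 245 (2013).

[Tr] H. F. Trotter, *Homology of group systems with applications to knot theory*, Ann. of Math. 76 (1962).

[We] J. Weeks, *Computation of hyperbolic structures in knot theory*, in Handbook of Knot Theory, Elsevier, 2005.
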